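# A short proof that Nielsen classes of Belyi maps split into many Galois orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagadeesan proved that, for every $k<2^{\sqrt{2/3}}$, some rational Nielsen class of Belyi maps of degree at most $N$, with alternating monodromy group, contains $\Omega(k^{\sqrt N})$ Galois orbits. We give a short elementary proof using explicit permutations. It also gives the endpoint $k=2^{\sqrt{2/3}}$, with an explicit constant. A separate argument shows that the number of orbits can be exponential in $N$ if the monodromy group is unrestricted.

## 1. Introduction

A *Belyi map* of degree $n$ is a connected cover of $\mathbb P^1$ branched only over $0,1,\infty$. It is described by a transitive triple $(\sigma_0,\sigma_1,\sigma_\infty)$ in $S_n$ with product $1$, up to simultaneous conjugation. The group $G_{\mathbb Q}=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on isomorphism classes of Belyi maps and preserves the three cycle types. These standard facts can be found in [G].

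The *Nielsen class* of a Belyi map consists of its monodromy group $G=\langle\sigma_0,\sigma_1\rangle\le S_n$ and the $G$-conjugacy classes $([\sigma_0],[\sigma_1],[\sigma_\infty])$, up to conjugation in $S_n$. It determines the *rational Nielsen class*, a Galois invariant in which this triple is replaced by the set of all triples $([\sigma_0^e],[\sigma_1^e],[\sigma_\infty^e])$ with $e\in\widehat{\mathbb Z}^\times$.

Among Belyi maps of degree at most $N$, consider the largest number of Galois orbits that share

- a triple of cycle types, denoted $\mathrm{Cl}(N)$;
- a rational Nielsen class, denoted $\mathrm{Cl}'(N)$;
- a rational Nielsen class with group $A_n\le S_n$, denoted $\mathrm{Cl}'_A(N)$.

Thus $\mathrm{Cl}\ge \mathrm{Cl}'\ge\mathrm{Cl}'_A$.

### Previous results

Jagadeesan [J, Theorems 3.9 and 3.10] proved that

$$
\mathrm{Cl}(N)\ge \tfrac1{16}\,2^{\sqrt{2N/3}},
\qquad
\mathrm{Cl}'_A(N)=\Omega\big(k^{\sqrt N}\big)\quad\text{for every }k<2^{\sqrt{2/3}}. \tag{1}
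$$

I know of no later improvement or simplification. His idea is to pull Belyi maps back along

$$t(z)=\frac{4z}{(1+z)^2}.$$

This squares the monodromy over $1$, and the cycle type of the square root distinguishes Galois orbits. Related constructions appear in [NS] and [P].

His proof of (1) uses a cancellation theorem for permutation representations, the existence theorem of Edmonds, Kulkarni and Stong [EKS], two theorems of Jordan on primitive groups, the prime number theorem, and an appendix of estimates involving Stirling's formula.

### What is new

We prove the following strengthening of (1) with none of those tools.

**Theorem 1.** *Let $s\ge1$ be an integer and let $n\ge 6s^2-1$ be odd. There are $4^{s-1}$ Belyi maps of degree $n$, in distinct Galois orbits, with the same cycle types and with monodromy group $A_n$. They lie in at most two Nielsen classes. Consequently, for every $N\ge 1$,*

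$$
\mathrm{Cl}(N)> \tfrac1{16}\,2^{\sqrt{2N/3}},
\qquad
\mathrm{Cl}'_A(N)> \tfrac1{32}\,2^{\sqrt{2N/3}}.
$$

We keep from [J] the pullback and the use of a double transposition, for both of which Jagadeesan acknowledges suggestions of Elkies. There are three simplifications.

1. We write down the permutations, placing the double transposition on four consecutive points of an $n$-cycle. One multiplication then shows that the group is $A_n$. The degree need not be prime.
2. Since $A_n$ has trivial centralizer, the relevant square root is automatically unique. This replaces the cancellation theorem.
3. We use six cycles of each odd length, which makes the count exact.

**Section 2 is the entire proof.** The other sections are complements that it does not use. Section 3 derives the other principal results of [J], on the square-root class and on faithfulness. Section 4 proves two stronger bounds:

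$$\mathrm{Cl}'_A(N)\ge e^{(\kappa-o(1))\sqrt N}\ \text{ with } e^\kappa\approx2.01,
\qquad
\mathrm{Cl}'(N)\ge 2^{N/2}/N^3\ \text{ for }N\ge6.$$

For comparison, $2^{\sqrt{2/3}}\approx1.76$.

## 2. Proof of Theorem 1

Permutations are composed from right to left. For $a,b\in S_n$, let $D(a,b)$ be the cover with monodromy $a,\ b,\ (ab)^{-1}$ over $0,1,\infty$. The base point lies in $(0,1)$, and the standard loops run along this interval and then circle $0$ or $1$. Pullbacks of covers are always normalized.

**Lemma 2.** *If $(ab)^2=1$, then the pullback of $D(a,b)$ along $t$ is $D(a,b^2)$. Its monodromy over $\infty$ is*

$$(ab^2)^{-1}=b^{-1}ab. \tag{2}$$

*Proof.* The pullback is unbranched outside $t^{-1}\{0,1,\infty\}=\{0,\infty,1,-1\}$. Since $t$ has a double pole at $-1$, the monodromy there is conjugate to $(ab)^{-2}=1$. So $-1$ is not a branch point.

The map $t$ sends $[0,1]$ homeomorphically onto itself and fixes the endpoints. Its local degree is $1$ at $0$ and $2$ at $1$. It therefore sends the standard loop about $0$ to itself and the standard loop about $1$ to its square. Finally, (2) follows from $ab=b^{-1}a^{-1}$. ∎

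**Lemma 3.** *Suppose that $(ab)^2=(a'b')^2=1$ and $\langle a,b^2\rangle=A_n$, with $n\ge4$. If $D(a,b^2)$ and $D(a',b'^2)$ are Galois conjugate, then $b$ and $b'$ have the same cycle type.*

*Proof.* Since $t$ is defined over $\mathbb Q$, pullback commutes with $G_{\mathbb Q}$. Replacing $D(a',b')$ by a Galois conjugate preserves the cycle types of $b'$ and $a'b'$. By Lemma 2 we may therefore assume $D(a',b'^2)\cong D(a,b^2)$. After relabelling the sheets, $a'=a$ and $b'^2=b^2$.

Now (2) gives $b^{-1}ab=b'^{-1}ab'$. Thus $b'b^{-1}$ commutes with $a$, and it also commutes with $b^2=b'^2$. Since $A_n$ has trivial centralizer in $S_n$, we get $b'=b$. ∎

**Lemma 4.** *Let $\lambda_1,\dots,\lambda_r$ be positive integers with odd sum $n$. Suppose that $\lambda_1=4$, that no other $\lambda_i$ is divisible by $4$, and that $\lambda_i\ge2$ for $i<r$. Then there are an $n$-cycle $a$ and a permutation $b$ of cycle type $(\lambda_1,\dots,\lambda_r)$ with*

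$$(ab)^2=1,\qquad \langle a,b^2\rangle=A_n.$$

*Proof.* Put $k_i=\lambda_1+\dots+\lambda_i$ and

$$
\begin{aligned}
b&=(1,2,3,4)(k_1+1,\dots,k_2)\cdots(k_{r-1}+1,\dots,k_r),\\
u&=(k_1,k_1+1)(k_2,k_2+1)\cdots(k_{r-1},k_{r-1}+1).
\end{aligned}
$$

The transpositions in $u$ are disjoint, so $u^2=1$. Multiplying by a transposition whose points lie in different cycles merges those cycles. Hence $\rho=bu$ is an $n$-cycle. Since $u$ fixes $1,2,3$, it has the form $\rho=(1,2,3,4,v,\dots)$. Set $a=\rho^{-1}$, so that $ab=u$.

The group $H=\langle\rho,b^2\rangle$ lies in $A_n$, because $n$ is odd. Let $M$ be the odd part of $\lambda_2\cdots\lambda_r$. Then $H$ contains $\delta=b^{2M}=(1,3)(2,4)$, and hence also

$$\delta\cdot\rho\delta\rho^{-1}=(1,3)(2,4)\cdot(2,4)(3,v)=(1,3,v).$$

As $n$ is odd, $\rho^2=(1,3,v,\dots)$ is an $n$-cycle. Conjugating $(1,3,v)$ by its powers gives a $3$-cycle on every three consecutive points of $\rho^2$. Up to relabelling, these include the standard generators $(i,i+1,i+2)$ of $A_n$. So $H=A_n$. ∎

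*Proof of Theorem 1.* For each $d\in\{3,5,\dots,2s-1\}$ choose $j_d\in\{0,1,2,3\}$. There are $4^{s-1}$ choices. Apply Lemma 4 to the following parts:

- first, one part $4$;
- for each $d$, exactly $j_d$ parts $2d$ and $6-2j_d$ parts $d$;
- last, one part $\ell=n-6s^2+2$, which is positive and odd.

Their sum is $4+6(s^2-1)+\ell=n$. Each choice gives a Belyi map $D(a,b^2)$ with monodromy group $A_n$. The number of $2d$-cycles of $b$ is $j_d$, so by Lemma 3 different choices give different Galois orbits.

Squaring splits each even cycle into two of half the length, and preserves the length of each odd cycle. So for every choice, $\sigma_1=b^2$ has two $2$-cycles, six $d$-cycles for each $d$, and one further cycle of length $\ell$. By (2), both $\sigma_0$ and $\sigma_\infty$ are $n$-cycles. Thus all the maps have the same cycle types.

Relabel the sheets so that $\sigma_0$ is the same $n$-cycle for all the maps. The permutation $\sigma_1$ has a $2$-cycle, so it commutes with an odd permutation. Its $A_n$-class is therefore determined by its cycle type. There are at most two possible $A_n$-classes for $\sigma_\infty$, and hence at most two Nielsen classes.

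Finally, for $N\ge6$ take $s=\lfloor\sqrt{N/6}\rfloor$ and $n=6s^2-1$. Then

$$4^{s-1}>4^{\sqrt{N/6}-2}=\tfrac1{16}\,2^{\sqrt{2N/3}},$$

and at least half of the maps share a Nielsen class. For $N\le5$ both bounds are less than $1$, and the map of degree one suffices. ∎

## 3. The square-root class and faithfulness

For a Belyi map $f=D(a,\beta)$, Jagadeesan's *square-root class* $\mathrm{Sqrt}(f)$ is the set of isomorphism classes of the maps $D(a,b)$ with $b^2=\beta$ and $(ab)^2=1$. By Lemma 2, these are exactly the Belyi maps with poles of order at most $2$ whose pullback is $f$. So $\mathrm{Sqrt}$ is Galois equivariant, and the multiset $\mathrm{SqCt}(f)$ of cycle types of its members is Galois invariant.

The next proposition contains the rest of [J, Theorem 3.5]. Parts (a) and (c) are proved as in [J]. Part (b) is more general than the original and has a shorter proof.

**Proposition 5.** *Let $f\colon X\to\mathbb P^1$ be a Belyi map, with $X$ of genus $g_X$.*

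*(a) $|\mathrm{Sqrt}(f)|$ is at most the number of involutions of $X$, and so at most $84(g_X-1)-1$ if $g_X>1$.*

*(b) If $\mathrm{Aut}(f)$ has odd order, then $|\mathrm{Sqrt}(f)|\le1$. This holds if $\deg f$ is odd. It also holds if, for some $D(a,b)\in\mathrm{Sqrt}(f)$ and some odd $k$, the permutation $b$ has an odd number of $k$-cycles and no $2k$-cycle.*

*(c) If $g_X>1$, then at most one member of $\mathrm{Sqrt}(f)$ has genus $0$.*

*Proof.* If $g\colon Y\to\mathbb P^1$ lies in $\mathrm{Sqrt}(f)$, then $X$ is a double cover of $Y$. Its covering involution $\iota$ determines $g$, since $Y=X/\iota$ and $g$ is induced by $t\circ f$. Hurwitz's bound on $|\mathrm{Aut}(X)|$ now gives (a), and uniqueness of the hyperelliptic involution gives (c).

For (b), take two members $D(a,b)$ and $D(a,b')$. As in Lemma 3, $c=b'b^{-1}$ lies in the centralizer of $\langle a,b^2\rangle$, which is $\mathrm{Aut}(f)$. From $(cb)^2=b^2$ we get $bcb^{-1}=c^{-1}$. Since $c$ has odd order, $c=e^2$ for some power $e$ of $c$. Then $eae^{-1}=a$ and $ebe^{-1}=e^2b=b'$, so the two members are isomorphic.

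Finally, $\mathrm{Aut}(f)$ acts freely on the set of sheets, and it preserves the subset lying in $k$-cycles of $b^2$. In each of the two stated cases, one of these sets has odd size. ∎

**Proposition 6** ([J, Theorem 3.8]). *A curve over $\overline{\mathbb Q}$ that has a function of odd degree has a Belyi map of odd degree.*

*Proof.* We first make the branch values rational, following [J]. Let $B$ be the set of all Galois conjugates of the irrational finite branch values. Suppose that $B\ne\emptyset$, and put $h=\prod_{\beta\in B}(x-\beta)$. If $|B|$ is even, choose $q\in\mathbb Q$ with $h'(q)\neq0$ and multiply $h$ by $x-q-h(q)/h'(q)$; this makes $q$ a critical point.

In either case we obtain a polynomial over $\mathbb Q$ of odd degree that vanishes on $B$ and has fewer than $|B|$ irrational critical values. Composing with it decreases $|B|$. After repeating this and rescaling, we may assume that the finite branch values are among integers $z_1<\dots<z_{m-1}$, with $m\ge2$.

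We now use the function from Belyi's second proof [B], with one extra point $z_m=z_{m-1}+2^K$ to control parity. Let $e_1,\dots,e_m$ be integers with greatest common divisor $1$, proportional to the numbers $1/\prod_{j\ne i}(z_i-z_j)$. Put $\psi=\prod(x-z_i)^{e_i}$. By partial fractions,

$$\frac{\psi'}{\psi}=\frac{\text{const}}{\prod(x-z_i)},\qquad \sum e_i=0.$$

So $\psi$ is ramified only at the $z_i$ and at $\infty$, and it sends these points into $\{0,1,\infty\}$.

For large $K$, the $2$-adic valuation of $\prod_{j\neq i}(z_i-z_j)$ is independent of $K$ when $i\le m-2$, and is at least $K$ when $i\ge m-1$. So for large $K$ the integers $e_1,\dots,e_{m-2}$ are even. Since the $e_i$ have sum $0$ and no common factor, $e_{m-1}$ and $e_m$ are both odd. They have opposite signs, so $\deg\psi=\sum_{e_i>0}e_i$ is odd. Composing with $\psi$ finishes the proof. ∎

**Corollary 7** ([J, Theorem 3.6 and Corollary 3.7]). *For each $\gamma\neq1$ in $G_{\mathbb Q}$ there is a Belyi map $f$ of odd degree with $|\mathrm{Sqrt}(f)|=1$ and $\mathrm{Sqrt}(f)^\gamma\ne\mathrm{Sqrt}(f)$. Hence $G_{\mathbb Q}$ acts faithfully on Belyi maps of odd degree with equal cycle types over $0$ and $\infty$.*

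*Proof.* Take an elliptic curve whose $j$-invariant is moved by $\gamma$. It has a function of degree $3$, and hence a Belyi map $g_0$ of odd degree. Put

$$w=\tfrac{27}{4}\,g_0^2(1-g_0),\qquad g=\frac{w}{w-1}.$$

Then $g$ is a Belyi map of odd degree, and $g^\gamma\not\cong g$. Its poles have order at most $2$, since $4(1-w)=(3g_0-2)^2(3g_0+1)$. Its pullback $f$ is connected, because $\deg g$ is prime to $\deg t=2$. By Proposition 5(b), $\mathrm{Sqrt}(f)=\{g\}$. The last assertion follows from equivariance and (2). ∎

## 4. Two stronger bounds

### The best constant for this method

Put $L_j=\log(1+1/j)$ and $\kappa=\big(\tfrac12\sum_{j\ge1}L_j^2\big)^{1/2}\approx0.699$.

**Theorem 8.** *For odd $n\ge5$, some rational Nielsen class of degree $n$ with group $A_n$ contains at least $\exp(\kappa\sqrt n-O(\log n))$ Galois orbits. On the other hand, the square roots of a permutation in $S_n$ have at most $\exp(\kappa\sqrt n)$ different cycle types.*

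*Proof.* In the proof of Theorem 1, use $2m_d$ cycles of each odd length $d\ge3$ in place of six. If $\sum2dm_d\le n-5$, this gives at least $\frac12\prod(m_d+1)$ orbits in one class. Take

$$x=\frac{\sqrt{n-5}}{2\kappa},\qquad s_j=\lfloor xL_j\rfloor,\qquad m_d=\#\{j: 2s_j>d\}.$$

Then $\sum 2dm_d\le2\sum s_j^2\le n-5$. Since the $s_j$ are non-increasing and $\log(m+1)=L_1+\dots+L_m$,

$$\log\prod(m_d+1)=\sum_j\max(s_j-1,0)L_j\ge\sum_{j\le n}(xL_j-2)L_j=\kappa\sqrt n-O(\log n).$$

For the second assertion, let $m_d$ be half the number of $d$-cycles of the given permutation, rounded down. A square root must pair up all cycles of even length. Its cycle type is therefore determined by the number of pairs of $d$-cycles it merges for each odd $d$. This leaves at most $\prod_{d\text{ odd}}(m_d+1)$ possibilities.

Let $r_j=\#\{d\text{ odd}:m_d\ge j\}$. Then $n\ge\sum_{d\text{ odd}}2dm_d\ge2\sum r_j^2$. The logarithm of the product is $\sum r_jL_j$, which is at most $\kappa\sqrt n$ by Cauchy–Schwarz. ∎

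### Exponentially many orbits

The next argument uses neither the pullback nor square roots of permutations.

**Theorem 9.** *For odd $m\ge3$, some rational Nielsen class of degree $2m$ contains at least $2^{m-1}/m^3$ Galois orbits. Hence $\mathrm{Cl}'(N)\ge2^{N/2}/N^3$ for $N\ge6$.*

*Proof.* **The maps.** Let $F$ be the function field over $\overline{\mathbb Q}$ of the curve $y^2=1-x^m$, and put $f=(1+y)/2$. Since $x^m=4f(1-f)$, the function $f$ is a cyclic Belyi map of degree $m$, totally ramified over $0,1,\infty$.

Let $E\cong\mathbb F_2^{m-1}$ be the space of even-sized sets of $m$-th roots of unity, under symmetric difference. For $S\in E$ put $h_S=\prod_{\zeta\in S}(x-\zeta)$. If $S\neq\emptyset$, then neither $h_S$ nor $(1-x^m)h_S$ is a square in $\overline{\mathbb Q}(x)$. So $S\mapsto h_S$ embeds $E$ in $F^\times/F^{\times2}$.

All zeros and poles of $h_S$ on the curve have even order, so $F(\sqrt{h_S})/F$ is unramified. For $S\ne\emptyset$, the element $f\in F(\sqrt{h_S})$ thus defines a Belyi map $f_S$ of degree $2m$. Its three monodromy generators have order $m$.

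**They share a Nielsen class.** Call $S$ *generating* if its rotations $\zeta S$ span $E$. For such $S$, the Galois closure of $f_S$ is $F(\sqrt{h_{S'}}:S'\in E)$, which has degree $2^{m-1}m$ over $\overline{\mathbb Q}(f)$.

Label the sheets by $\mathbb Z/m\times\{\pm\}$, using one fixed cyclic labelling of the sheets of $f$. The monodromy group then lies in $C_2\wr C_m$. Its generators have odd order, so it lies in $W=V\rtimes C_m$, where $V\subset\mathbb F_2^m$ is the space of even-weight vectors. Comparing orders shows that it equals $W$.

The image of $\sigma_i$ in $C_m$ is a generator $\tau_i$ that does not depend on $S$. As $m$ is odd, $\tau_i$ fixes no nonzero vector of $V$. So $v\mapsto v+\tau_i(v)$ is a bijection of $V$, and the coset $V\tau_i$ is a single conjugacy class of $W$. Hence all generating sets give the same Nielsen class.

**There are many generating sets.** Let $T$ act on $E$ as rotation by a primitive $m$-th root of unity. Then $E$ is isomorphic as a module to $\mathbb F_2[T]/(1+T+\dots+T^{m-1})$, and generating sets correspond to units of this ring.

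The modulus is squarefree. Let $d_1\le\dots\le d_k$ be the degrees of its irreducible factors, so that $k<m$. Over $\mathbb F_2$ there are only $2^d-1$ nonconstant polynomials of degree at most $d$ with constant term $1$. Hence $2^{d_i}\ge i+1$, and the number of units is

$$2^{m-1}\prod_{i=1}^k(1-2^{-d_i})\ge2^{m-1}\prod_{i=1}^k\frac{i}{i+1}\ge\frac{2^{m-1}}m.$$

**The orbits are small.** We have $f_S^\gamma=f_{\gamma S}$ for $\gamma\in G_{\mathbb Q}$, and $S$ has at most $m$ Galois conjugates. An isomorphism $f_S\cong f_{S'}$ fixes $f$, so it multiplies $x$ by an $m$-th root of unity. By Kummer theory, $S'$ is then a rotation of $S$. So at most $m^2$ sets give maps in any one Galois orbit, and there are at least $2^{m-1}/m^3$ orbits.

For the bound on $\mathrm{Cl}'(N)$, take the largest odd $m\le N/2$, which satisfies $m\ge(N-3)/2$. ∎
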